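\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Observation Networks for Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational agents with bounded private signals guess a binary state one after another. A designer fixes in advance who observes whom, and wants as few wrong guesses as possible. We solve this problem to first order for every bounded signal distribution. The least expected number of mistakes among $n$ agents is $(c^*+o(1))\log n$, where $c^*$ is the value of an explicit linear program with two constraints. A mediator who watches all actions and sends private, random, history-dependent messages achieves the same constant and no better. The classical remedy for herding, isolating a group of early agents, is never optimal. With binary signals of accuracy $2/3$ it yields about $5.66\log n$ mistakes, while the optimal network yields about $1.44\log n$.
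\end{abstract}

\section{Introduction}

An agent who sees what her predecessors did is better informed. She also has less reason to act on her own signal, so her action teaches her successors less. When signals are bounded and all actions are public, a wrong herd forms with positive probability, and the expected number of mistakes grows in proportion to the population \citep{Banerjee,BHW,SS}.

Who observes whom is often a matter of design. An organization, for example, decides which earlier verdicts each evaluator may read. \citet{Sgroi} proposed to make some early agents, the guinea pigs, decide in isolation, and \citet{PRSS} found the best learning rate when such agents are scattered at random. Both schemes bring the number of mistakes down to order $\log n$, but each optimizes within a narrow family. They leave the design problem itself open: over all observation networks, how few mistakes can $n$ rational agents make?

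Our main result, Theorem \ref{thm:main}, answers this question to first order. For every bounded signal distribution the minimum is $(c^*+o(1))\log n$, with an explicit constant $c^*$. The same formula gives the minimum over all disclosure policies, in which a mediator sees the whole history of actions and tells each agent whatever he likes. A network cannot react to the history, randomize, or summarize. To first order, none of this matters.

The proof starts from an idea of \citet{SatoShirakawa}. They treat play on a network as a mechanism, and they describe a mechanism by the convex indirect utility it gives an agent as a function of her private belief. The designer's objective is linear in that function, so a combinatorial problem is bounded by a linear program. We observe that the information carried by an agent's action is linear in the same function. This gives the program that defines $c^*$, and a lower bound on mistakes. Most of our work goes into the converse, which builds a network that attains the bound.

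Two consequences follow. Proposition \ref{prop:formulas} computes $c^*$ for binary signals and reduces it to a one-dimensional minimization for symmetric signals. Proposition \ref{prop:pigs} shows that guinea pigs are suboptimal at first order for every signal distribution. For binary signals of accuracy $2/3$, the coefficient of $\log n$ is about $11.6$ under the policies of \citet{PRSS}, about $5.66$ with the best number of guinea pigs, and $1/\log 2\approx1.44$ on the best network.

\subsection{Related literature}

\citet{SatoShirakawa} use their relaxation to maximize adoption. They show that it is tight under conditions that make the empty network optimal. They do not study mistakes, and their mechanisms elicit private signals, whereas our designer learns only from actions. \citet{AGS} fix the observation structure and design the private signals.

The closest quantitative result is that of \citet{PRSS}. For symmetric binary signals, they let agent $t$ ignore the history with probability $p_t$, independently of everything else, and compute the infimum over $(p_t)$ of $\limsup_t t\,\mP[\text{agent $t$ errs}]$. The expected number of mistakes is the efficiency criterion of \citet{RV}. \citet{BHJ} ask whether a planner with disclosure and transfers can make it finite, and \citet{SST} study the discounted problem of a planner who chooses the agents' decision rules. To our knowledge, the optimal constant was not known for any signal distribution, either over networks or over disclosure policies.

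Another literature asks whether mistakes vanish at all. \citet{ADLO} show that they can on random networks with bounded signals. The deterministic case was settled very recently by \citet{Sugano} and in \citet{Comment}, and \citet{CHT} had given a deterministic protocol for cooperative agents. In Sugano's network, after every history some group of agents responds to private signals. Our covers share this principle. We cover only selected rare histories, and we must do so at negligible total cost.

Three further ideas come from elsewhere. Bounding a cumulative loss by a linear program with divergence constraints goes back to \citet{LR} and \citet{GL}. A test can attain the error exponents of a sequential test by taking extra samples only on a rare event, as in \citet{LJ}. Logic gates made of Bayesian agents appear in \citet{HJMR}.

Section \ref{sec:model} sets up the problem. Section \ref{sec:main} states the results and explains the construction. Section \ref{sec:ext} treats discounting, and Section \ref{sec:concl} concludes. The proofs are in the appendices.

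\section{Model}\label{sec:model}

The state $\omega\in\{-1,+1\}$ is uniformly distributed. We write $\mP_\sigma$ and $\mE_\sigma$ for probability and expectation given $\omega=\sigma$, and abbreviate the states by their signs. Agents $i=1,2,\dots$ hold private beliefs $s_i=\mP[\omega=+1\mid s_i]$ that are i.i.d.\ given the state. Let $\ell_i=\log(s_i/(1-s_i))$, so that the law of $\ell_i$ under $\mP_+$ has density $e^{\ell}$ with respect to its law under $\mP_-$.

We assume only that $\ell_i$ is bounded and not almost surely zero. The endpoints of its support then satisfy $\underline\ell<0<\overline\ell$. Put $\Lambda=\max\{\overline\ell,-\underline\ell\}$.

Agents act in order. Agent $i$ sees $s_i$ and some information about the past, and chooses $a_i\in\{-1,+1\}$ to maximize the probability that $a_i=\omega$. As in \citet{BHW}, an indifferent agent tosses a fair coin. If the signal distribution is atomless, ties have probability zero and this convention plays no role.

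\subsection{Network design problem}

A \emph{network} is a commonly known sequence of sets $B_i\subset\{1,\dots,i-1\}$. Agent $i$ observes $(a_j)_{j\in B_i}$, and she is \emph{isolated} if $B_i=\varnothing$. The designer minimizes
\[
W_n=\sum_{i=1}^n\mP[a_i\neq\omega].
\]

We compare networks with a larger class. Under a \emph{disclosure policy}, agent $i$ privately receives a message from a finite set. The message is drawn by a commonly known rule that may depend on all earlier messages and actions, but not otherwise on the state or the signals. Networks and random networks are special cases.

\section{Optimal network}\label{sec:main}

Consider an agent whose message has log-likelihood ratio $\lambda$. Her probability of a mistake in state $\sigma$, and the divergence of her action in state $\sigma$ from her action in state $-\sigma$, are
\[
m_\sigma(\lambda)=\mP_\sigma[\sigma(\ell+\lambda)<0]+\tfrac12\mP_\sigma[\ell+\lambda=0],
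\qquad
K_\sigma(\lambda)=\KL\big(m_\sigma(\lambda)\,\|\,1-m_{-\sigma}(\lambda)\big).
\]
Here $\KL(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$. Define
\[
r(\lambda)=\tfrac12\big[e^{\lambda/2}m_+(\lambda)+e^{-\lambda/2}m_-(\lambda)\big],
\qquad
I_\sigma(\lambda)=e^{\sigma\lambda/2}K_\sigma(\lambda).
\]
Call $\lambda$ \emph{generic} if neither $\lambda$ nor $-\lambda$ is an atom of $\ell$.

\begin{definition}
The constant $c^*$ is the value of the program
\begin{equation}\label{LP}\tag{LP}
\inf\ \sum_j w_j\,r(\lambda_j)
\quad\text{s.t.}\quad
\sum_j w_j I_+(\lambda_j)\ge1,\quad \sum_j w_j I_-(\lambda_j)\ge1,
\end{equation}
over finitely many generic points $\lambda_j$ and weights $w_j\ge0$.
\end{definition}

The constant is positive and finite, and it bounds the loss from below.

\begin{proposition}\label{prop:lower}
Uniformly over all disclosure policies, $W_n\ge c^*(\log n-\log\log n)-O(1)$.
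\end{proposition}

Our main result is that networks attain this bound to first order.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a network with $\limsup_n W_n/\log n\le c^*+\eps$. Hence the minimum of $W_n$ over networks and its infimum over disclosure policies both equal $(c^*+o(1))\log n$.
\end{theorem}

The network does not depend on the horizon. All but $O(\log n)$ of its first $n$ agents observe every predecessor.

\subsection{Proof sketch of Theorem \ref{thm:main}}

Read action $+1$ as accepting a good worth $\omega$. An agent with private belief $s$ who receives a random message $o$ has indirect utility
\[
U(s)=\sum_o\max\{0,\ s\mP_+[o]-(1-s)\mP_-[o]\}.
\]
This function is convex and lies between $\max\{0,2s-1\}$ and $s$, in the triangle studied by \citet{SatoShirakawa}. Write $\mP_\sigma[o]=w_oe^{\sigma\lambda_o/2}$. Then
\[
s-U(s)=\sum_o w_o\min\{e^{\lambda_o/2}s,\ e^{-\lambda_o/2}(1-s)\},
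\]
so each message puts a kink in $U$, with location determined by $\lambda_o$ and size proportional to $w_o$. The agent errs with probability $\sum_o w_or(\lambda_o)$. In state $\sigma$ her action adds $\sum_o w_oI_\sigma(\lambda_o)$ to the divergence of the history. All three quantities are linear in $s-U(s)$. Keeping mistakes few requires a divergence of about $\log n$ in each state, which gives \eqref{LP}. Since there are two constraints, two kinks suffice.

Implementing a solution on a network raises three difficulties.

First, we need agents who occasionally see evidence of strength $\lambda$ and otherwise almost know the state. We let them observe two very accurate predecessors, whose error rates are tuned so that a disagreement has log-likelihood ratio $\lambda$.

Second, a sample of fixed size is sometimes inconclusive. Its error exponent is therefore the Chernoff information, which is smaller than the divergences in \eqref{LP}. A mediator would call for more data in that event. We use reserve agents. Each observes one highly accurate referee and a small subsample, and she acts on her own signal only if the subsample cancels the referee. She almost never errs, because she can copy the referee. But if the sample leans against the referee more than it typically does, cancellation becomes exponentially more frequent. The reserves thus supply plenty of data on these histories at almost no expected cost.

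Third, the accurate predecessors may disagree too rarely, so that too few agents use their signals. The second step does not help directly, because a shortage of dissent normally supports the referee. We construct auditors for whom this is reversed. Conditional on a consensus among three other agents, an auditor's dissent is evidence \emph{for} the consensus. A shortage of dissent then counts against the referee and activates the reserves.

\begin{remark}[Scope]
The theorem is asymptotic. The network has a finite core that is very large when $\eps$ is small. The objective is also the total number of mistakes: along a sparse sequence of agents, the individual mistake probability does not tend to zero.
\end{remark}

\subsection{Explicit constants}

Call the signal distribution \emph{symmetric} if $\ell$ under $\mP_+$ has the law of $-\ell$ under $\mP_-$.

\begin{proposition}\label{prop:formulas}
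\textup{(i)} If the signal is binary, then
\[
c^*=\frac12\left[\frac{m_+(0)}{K_+(0)}+\frac{m_-(0)}{K_-(0)}\right].
\]
If it has accuracy $p>1/2$ in both states, this equals $(1-p)\big/\big[(2p-1)\log\frac p{1-p}\big]$.

\textup{(ii)} If the signal distribution is symmetric, then
\[
c^*=\inf_\lambda\ \frac{e^\lambda m_+(\lambda)+m_-(\lambda)}{e^\lambda K_+(\lambda)+K_-(\lambda)},
\]
where $\lambda$ ranges over the generic points of $(-\Lambda,\Lambda)$.
\end{proposition}

In part (i), the program is solved by a single kink at $\lambda=\log(K_-(0)/K_+(0))$. With an asymmetric binary signal, the agents who supply information should therefore start from a tilted belief, which isolation cannot provide.

\subsection{Guinea pigs}

In a \emph{guinea-pig network}, the first $k$ agents are isolated and all others observe every predecessor. Let $p_\sigma$ be the probability that an isolated agent plays $+1$ in state $\sigma$. Her \emph{Chernoff information} is $\chi=\KL(p^\circ\|p_+)=\KL(p^\circ\|p_-)$, where $p^\circ\in(p_-,p_+)$ equates the two divergences.

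\begin{proposition}\label{prop:pigs}
The minimum of $W_n$ over guinea-pig networks is $(r(0)/\chi+o(1))\log n$. For every signal distribution, $r(0)/\chi>c^*$.
\end{proposition}

\section{Extension: discounting}\label{sec:ext}

The lower bound is uniform over policies, and the network is independent of the horizon. The result therefore carries over to a patient designer.

\begin{corollary}\label{cor:disc}
As $\delta\to1$, the infimum of $\sum_i\delta^{i-1}\mP[a_i\ne\omega]$ is $(c^*+o(1))\log\frac1{1-\delta}$, both over networks and over disclosure policies.
\end{corollary}

\section{Conclusion}\label{sec:concl}

When the goal is to minimize mistakes, relaxing network design to a linear program over indirect utilities loses nothing at first order. The agents' own inferences can do the adapting that a mediator would otherwise do. We have not determined the second-order term, the best network for a small population, or the optimal loss under unbounded signals.

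\appendix

\section{Proof of Proposition \ref{prop:lower}}

Because signals are bounded, an event that involves finitely many agents has positive probability in one state if and only if it does in the other. Given the past, each action has log-likelihood ratio in $[-\Lambda,\Lambda]$. Hence $K_\sigma\le\Lambda$, and $K_\sigma$ is a continuous function of the pair $(m_+,m_-)$. We also use
\begin{equation}\label{eq:r}
r(\lambda)=\tfrac12\,\mE_-\big[\min\{e^{\lambda/2+\ell},\,e^{-\lambda/2}\}\big].
\end{equation}

\begin{lemma}\label{lem:LP}
We have $0<c^*<\infty$, and the value of \eqref{LP} is unchanged if at most two points are allowed. For any finitely many $\lambda_j\in\mR$, generic or not, and any $w_j\ge0$,
\begin{equation}\label{eq:hom}
\sum_jw_jr(\lambda_j)\ \ge\ c^*\min_\sigma\sum_jw_jI_\sigma(\lambda_j).
\end{equation}
\end{lemma}

\begin{proof}
Both $I_\sigma$ are positive near $0$, so $c^*<\infty$. They are bounded and vanish outside $[-\Lambda,\Lambda]$, while $r$ is positive and continuous by \eqref{eq:r}. So $c^*>0$. For fixed points $\lambda_j$, the program has two constraints, and hence a solution with at most two positive weights.

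For generic points, \eqref{eq:hom} follows by scaling. At any $\lambda$, the pair $(m_+,m_-)$ is the average of its left and right limits. Split each weight equally between two generic points that approach $\lambda_j$ from either side. In the limit the cost is unchanged, and the divergences are no smaller because $\KL$ is jointly convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For each possible message $o$ of agent $i$, write $\mP_\sigma[o]=w_{io}e^{\sigma\lambda_{io}/2}$. Then $W_n=\sum_{i\le n}\sum_ow_{io}r(\lambda_{io})$.

Let $Z_\sigma$ be the divergence of the law of the first $n$ messages and actions under $\mP_\sigma$ from their law under $\mP_{-\sigma}$. In the chain rule, messages contribute nothing, since their law given the past does not depend on the state. An action taken after message $o$ contributes $K_\sigma(\lambda_{io})$. So $Z_\sigma=\sum_{i\le n}\sum_ow_{io}I_\sigma(\lambda_{io})$, and \eqref{eq:hom} gives $W_n\ge c^*\min_\sigma Z_\sigma$.

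We may assume $W_n\le c^*\log n$. Then some agent $i\le n$ errs with probability at most $\eta=2c^*(\log n)/n$ in each state. The data-processing inequality, applied to her action, gives
\[
Z_\sigma\ge(1-\eta)\log(1/\eta)-\log2=\log n-\log\log n-O(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout, independence means independence given the state. Independent copies of an agent are obtained by copying her together with everyone she observes directly or indirectly. A \emph{history} of a finite network is an action profile with positive probability. A \emph{cell} of a set $B$ of agents is a profile $c$ of their actions with positive probability, and $L(c)=\log(\mP_+[c]/\mP_-[c])$. A \emph{probe on $B$} is an agent who observes exactly $B$. We write $e(B)$ for her mistake probability.

\subsection{Open cells and experts}

Let $\delta_0=\frac12\min\{\overline\ell,-\underline\ell\}$. A cell $c$ is \emph{open} if
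\[
L(c)\in[-\overline\ell+\delta_0,\ -\underline\ell-\delta_0].
\]
This interval contains $0$ and has length $\Lambda$.

\begin{lemma}\label{lem:open}
\textup{(a)} There is $\rho\in(0,1)$ with the following property. Add probes on subsets of a finite network, and fix a history of that network at which $k$ of the probes see open cells. Given this history, the maximum-likelihood guess based on their actions errs with probability at most $\rho^k$ in each state.

\textup{(b)} For each $d>0$ there is $J$ with the following property. Let $G$ be a set of at least $2J$ isolated agents, independent of $B\cup B'$. Suppose that at some history the cells $c$ of $B$ and $c'$ of $B'$ satisfy $-d\le L(c')\le0\le L(c)\le d$. Then for some $G'\subset G$, the cell of $B\cup G'$ or of $B'\cup G'$ is open.
\end{lemma}

\begin{proof}
(a) At an open cell $c$, the probabilities that a probe plays $+1$ in the two states differ by at least
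\[
\eta=\min\big\{\mE_-[e^\ell-1;\ \ell>\overline\ell-\delta_0],\ \mE_-[1-e^\ell;\ \ell<\underline\ell+\delta_0]\big\}>0.
\]
The first term applies when $L(c)\le0$, and the second when $L(c)\ge0$. Hence $\sum_a\sqrt{\mP_+[a\mid c]\,\mP_-[a\mid c]}\le\rho:=\sqrt{1-\eta^2}$. The probes are independent given the history, and the error of the maximum-likelihood guess is at most the product of these sums.

(b) The log-likelihood ratio of an isolated action has the sign of the action, and absolute value in $[\gamma,\Lambda]$ for some $\gamma>0$. Let $J=\lceil d/\gamma\rceil$. At least $J$ members of $G$ agree. Add them one at a time to $B'$ if they play $+1$, and to $B$ otherwise. The log-likelihood ratio reaches or crosses $0$ in steps of size at most $\Lambda$, so it visits the interval that defines open cells.
\end{proof}

An \emph{expert of strength $x$} is an agent in a finite network, indexed by $x\to\infty$, who errs with probability $e^{-x+o(x)}$ in each state. Her action $a$ has log-likelihood ratio $a(x+o(x))$. The \emph{standard expert} of strength $x$ observes $\lceil x/\chi\rceil$ isolated agents. The next lemma justifies the name, and shows that her two mistake probabilities are within a constant factor of each other.

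\begin{lemma}\label{lem:expert}
Let $S_k$ be the log-likelihood ratio of the actions of $k$ isolated agents. In each state $\sigma$, the probabilities $\mP_\sigma[\sigma S_k<-\Lambda]$ and $\mP_\sigma[\sigma S_k\le\Lambda]$ are $\Theta(k^{-1/2}e^{-k\chi})$. So is the mistake probability of a probe on these agents.
\end{lemma}

\begin{proof}
The variable $S_k$ is affine in the number of $+1$ actions and vanishes when that number is $kp^\circ$. Both probabilities are therefore binomial tails that begin within $O(1)$ of $kp^\circ$. The terms of each tail decay geometrically, and Stirling's formula gives the order of the first term. The probe's mistake probability lies between the two tails.
\end{proof}

\subsection{Cheap covers}

A \emph{cover} of an event $E$ in a finite network assigns a weight $b_B\ge0$ to each set $B$ of agents, so that at every history in $E$ the sets with open cells have total weight at least $1$. Its \emph{price} is $\sum_Bb_B\,e(B)$, and its \emph{mass} is $\sum_Bb_B$. A sum of covers is a cover of the union of the events.

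\begin{lemma}\label{lem:cover}
Fix a state $\sigma$, numbers $0<p<q<p'<1$, and $L_0\in\mR$. Consider networks that contain the following.
\begin{itemize}
\item A set $C$, possibly empty, with a cell $c$ such that $L(c)=L_0$.
\item Further agents $Y_1,\dots,Y_M$ whose actions are i.i.d.\ given $c$ and the state. Given $c$, each takes a specified action, called \emph{adverse}, with probability $p$ in state $\sigma$ and $p'$ in state $-\sigma$.
\item A standard expert $D$ of strength $X$ and a set $G$ of $2J$ isolated agents, independent of each other and of the agents above.
\end{itemize}
Let $E$ be the event that $D$ plays $\sigma$, $C$ shows $c$, and at least $qM$ of the $Y_i$ are adverse. If $J$ is a large enough constant, then for large $X$ and all $M\ge M_0(X)$, the event $E$ has a cover with price at most $\psi(X)$, where $\psi(X)\to0$ as $X\to\infty$. Neither $\psi(X)$ nor the mass of the cover depends on $M$.
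\end{lemma}

\begin{proof}
Measure log-likelihood ratios in favor of $\sigma$. On $E$, the cell of $\{D\}\cup C$ has ratio $A=X+o(X)>0$. Adding an agent $Y_i$ to the set adds $\log(p/p')<0$ if she is adverse, and $\log\frac{1-p}{1-p'}>0$ otherwise. Let $d$ be the larger of the two absolute values, and take $J$ from Lemma \ref{lem:open}(b). Put $k=\lceil A/\KL(p'\|p)\rceil$.

Fix a history in $E$. Call an ordered $k$-tuple $(i_1,\dots,i_k)$ of distinct indices \emph{good} if at least $p'k$ of its members are adverse. A good tuple adds at most $-k\,\KL(p'\|p)\le-A$ in total. As its members are added one by one, the ratio therefore passes from positive to nonpositive, in a step of size at most $d$. By Lemma \ref{lem:open}(b), one of the sets
\begin{equation}\label{eq:sets}
\{D\}\cup C\cup\{Y_{i_1},\dots,Y_{i_h}\}\cup G',\qquad 0\le h\le k,\quad G'\subset G,
\end{equation}
has an open cell.

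Let $\pi$ be the probability that a $\mathrm{Binomial}(k,q)$ variable is at least $p'k$. By Stirling's formula, $\pi=e^{-k\,\KL(p'\|q)+o(k)}$. The fraction of good tuples increases with the number of adverse agents. When that number is $\lceil qM\rceil$, the fraction tends to $\pi$ as $M\to\infty$. So for $M\ge M_0(X)$, it is at least $\pi/2$ at every history in $E$.

For every tuple, add weight $2/\pi$ divided by the number of tuples to each set in \eqref{eq:sets}. The result is a cover of $E$ with mass $(2/\pi)(k+1)4^{J}$. Every set contains $D$, whom a probe could copy, so $e(B)\le e^{-X+o(X)}$. The price is therefore at most
\[
\exp\Big(-X\Big[1-\frac{\KL(p'\|q)}{\KL(p'\|p)}\Big]+o(X)\Big).
\]
This tends to zero because $p<q<p'$.
\end{proof}

\subsection{Auditors}

We now use the same letter for an agent and her action. Take twelve independent experts whose strengths are $N$ times the following \emph{scores}:
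\[
\begin{array}{c|ccc|ccc}
\text{expert}&\alpha&\beta&z&t&u&v_1,\dots,v_7\\\hline
\text{score}&2&2&5&4&3&2\text{ each}
\end{array}
\]
Let $V$ be the majority action of $v_1,\dots,v_7$. A \emph{gate} on a set $Q\subset\{\alpha,\beta,t,u\}$ consists of seven relays and an output agent. Relay $h$ observes $Q\cup\{v_h\}$. The output agent observes $Q$ and the relays. Add the following agents:
\begin{itemize}
\item the \emph{reporter} $y$, the output of a gate on $\{t,u\}$;
\item $f_1$ and $f_2$, the outputs of gates on $\{t,\alpha,u\}$ and $\{t,\alpha,\beta\}$, respectively;
\item $f_3$, who observes $\{t,\beta,z\}$;
\item the \emph{auditor} $g$, who observes $\{f_1,f_2,f_3\}$.
\end{itemize}
We call $(\alpha,\beta,z)$ the \emph{panel}, and the rest a \emph{unit} attached to it. The panel \emph{says $\sigma$} if $\alpha=\beta=z=\sigma$.

\begin{lemma}\label{lem:unit}
For large $N$, we have $y=t$ if $t=u$, and $y=V$ otherwise. When the panel says $\sigma$,
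\begin{equation}\label{eq:aud}
g=-\sigma\quad\Longleftrightarrow\quad t=u=-\sigma\ \text{ and }\ V=\sigma,
\end{equation}
so that $g=-\sigma$ implies $y=-\sigma$. With $\mu_\sigma=\mP_\sigma[y=-\sigma]$, as $N\to\infty$,
\begin{gather*}
\mP_\sigma[g=-\sigma\mid\text{panel says }\sigma]\sim\mP_\sigma[t=u=-\sigma]\sim\mu_\sigma,\\
\mP_{-\sigma}[g=-\sigma\mid\text{panel says }\sigma]=o(\mu_\sigma).
\end{gather*}
\end{lemma}

\begin{proof}
The \emph{margin} of a set of experts is the sum of their actions weighted by their scores. A cell with margin $m$ has log-likelihood ratio $mN+o(N)$. Private signals are bounded, so for large $N$ an agent who learns exactly such a cell plays the sign of $m$ whenever $m\ne0$. In particular, $f_3$ is the majority of $t,\beta,z$.

The possible absolute margins of the three gates are $\{1,7\}$, $\{1,3,5,9\}$ and $\{0,4,8\}$. If the absolute margin of $Q$ is at least $3$, every relay plays its sign. The relays then reveal nothing, and the output plays that sign too. If the absolute margin is at most $1$, relay $h$ copies $v_h$. The output then learns all the $v_h$ and plays $V$. This proves the claim about $y$. It also shows that
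\[
f_1=\begin{cases}V&\text{if }\alpha=u=-t,\\ t&\text{otherwise,}\end{cases}
\qquad
f_2=\begin{cases}V&\text{if }\alpha=\beta=-t,\\ t&\text{otherwise.}\end{cases}
\]

Given experts with total score $m$ all err with probability $e^{-mN+o(N)}$. The same estimate holds for the event that they are the only ones among the twelve who err. The majority $V$ errs with probability $e^{-8N+o(N)}$. These estimates hold in both states, so it suffices to prove \eqref{eq:aud} for $\sigma=-1$. We determine the auditor's action at three values of $(f_1,f_2,f_3)$.

\emph{At $(-,-,-)$, she plays $-1$.} This cell has probability tending to $1$ in state $-$ and to $0$ in state $+$.

\emph{At $(+,+,-)$, she plays $-1$.} In state $-$, the cell occurs if exactly $t$ and $\alpha$ err, so it has probability at least $e^{-6N+o(N)}$. In state $+$, it requires two of $t,\beta,z$ to err. If $t$ and $\beta$ both erred, so would $f_2$. Hence $z$ and one of $t,\beta$ err, which has probability at most $e^{-7N+o(N)}$.

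\emph{At $(+,-,-)$, she plays $+1$.} In state $+$, the cell occurs if exactly $t$ and $\beta$ err, so it has probability at least $e^{-6N+o(N)}$. In state $-$, it requires $f_1$ to err. So either $V$ errs, or $t$ and one of $\alpha,u$ err. If $t$ and $\alpha$ both erred, so would $f_2$. Hence $V$ errs or both $t$ and $u$ err, which has probability at most $e^{-7N+o(N)}$.

Now let the panel say $-1$, so that $f_3=-1$. If $t=-1$, the cell is $(-,-,-)$. If $t=V=+1$, it is $(+,+,-)$. If $t=+1$ and $V=-1$, it is $(u,-,-)$. This proves \eqref{eq:aud}.

Finally, $t$ and $u$ both err with probability $e^{-7N+o(N)}$, while $V$ errs with probability $e^{-8N+o(N)}$. Since $t$, $u$, $V$ and the panel are independent, the asymptotic statements follow.
\end{proof}

\subsection{Implementing the kinks}

Fix any agent in a finite network and call her the \emph{helper}. She errs with probability less than $1/2$, so her action is informative. Let $\Delta_\sigma>0$ be the divergence of her action in state $\sigma$ from her action in state $-\sigma$.

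\begin{lemma}\label{lem:tune}
Let $\nu_+,\nu_-$ be the mistake probabilities of the standard expert of strength $x$. For each state $\sigma$ and each $\xi\in(0,1)$, there is an expert of strength $x$ whose mistake probabilities satisfy $\tilde\nu_\sigma/\nu_\sigma\to\xi$ and $\tilde\nu_{-\sigma}=O(\nu_{-\sigma})$. If $\Delta_{-\sigma}>\Delta_\sigma$, then $\tilde\nu_{-\sigma}=o(\nu_{-\sigma})$.
\end{lemma}

\begin{proof}
Put $d=-\log\nu_+$. By Lemma \ref{lem:expert}, an action $a$ of the standard expert has log-likelihood ratio $a(d+O(1))$. The new expert observes the standard expert and $k$ independent copies of the helper. Let $S$ be the log-likelihood ratio of the copies. In state $\theta$, the variable $\theta S$ has mean $k\Delta_\theta$ and variance of order $k$. It is an affine function of a binomial variable, so it lies in any given unit interval with probability $O(k^{-1/2})$. By the central limit theorem, we can choose $k=d/\Delta_\sigma+O(\sqrt d)$ so that $\mP_\sigma[\sigma S<d]\to\xi$.

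Fix a state $\theta$. Given that the standard expert errs, the new one errs with probability $\mP_\theta[\theta S<d]+o(1)$. Otherwise she errs only if $\theta S\le-d+O(1)$, which has probability
\[
\mE_{-\theta}\big[e^{\theta S};\ \theta S\le-d+O(1)\big]=O(e^{-d}k^{-1/2})=o(\nu_\theta).
\]
Hence $\tilde\nu_\theta/\nu_\theta=\mP_\theta[\theta S<d]+o(1)$. This gives the three estimates, the last by the law of large numbers.

It remains to check that $\tilde\nu_{-\sigma}\ge e^{-x-o(x)}$. The event $d+\sqrt d\le\sigma S\le d+2\sqrt d$ makes the new expert play $\sigma$. By the central limit theorem, its probability in state $\sigma$ is bounded away from zero. Its probability in state $-\sigma$ is therefore at least a constant times $e^{-d-2\sqrt d}$.
\end{proof}

A \emph{design} is a choice of $N$ and of the twelve experts for which the identities in Lemma \ref{lem:unit} hold. For a pair of designs with independent reporters $y$ and $y'$, let
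\[
\bar e=e(\{y,y'\}),\qquad H_\sigma=\sum_{c\in\{(+,-),(-,+)\}}\mP_\sigma[c]\,K_\sigma(L(c)).
\]
These are the mistake probability of a probe on the two reporters and the information she supplies when they disagree.

\begin{lemma}\label{lem:calib}
For every $\eps\in(0,1/10)$ there are at most two pairs of designs, indexed by $j$, and weights $w_j>0$ such that
\[
\sum_jw_j\bar e_j\le c^*+\eps,\qquad\sum_jw_jH_{j,\sigma}\ge1\quad\text{for both }\sigma.
\]
In each design and each state $\sigma$, each of $\alpha,\beta,z,y$ errs with probability less than $\eps$, and
\begin{equation}\label{eq:between}
\mP_{-\sigma}[g=-\sigma\mid\text{panel says }\sigma]<(1-\eps)\mu_\sigma<\mP_\sigma[g=-\sigma\mid\text{panel says }\sigma].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unit}, the second sentence holds whenever $N$ is large. We prove the first. The helper is specified in the two cases below.

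Fix a generic $\lambda$. Let $\nu_\theta$ now denote the product of the mistake probabilities in state $\theta$ of the standard experts of strengths $4N$ and $3N$. By Lemma \ref{lem:expert}, along a subsequence $\nu_+/\nu_-$ has a finite positive limit. Choose $\xi,\xi'\in(0,1)$ with $(\xi'/\xi)\lim\nu_+/\nu_-=e^\lambda$.

In both designs all experts except $u$ are standard. In the first, take $u$ from Lemma \ref{lem:tune} with state $-$ and factor $\xi$. In the second, take $u$ with state $+$ and factor $\xi'$. Let $\mu_\theta$ and $\mu'_\theta$ be the reporters' mistake probabilities. Lemma \ref{lem:unit} gives $\mu_-\sim\xi\nu_-$ and $\mu'_+\sim\xi'\nu_+$. Put $\kappa=\sqrt{\mu_-\mu'_+}$. All four mistake probabilities are $O(\kappa)$, and the cells of $(y,y')$ behave as follows.
\begin{itemize}
\item The cell $(+,-)$ has probability $(1+o(1))\kappa e^{\theta\lambda/2}$ in state $\theta$.
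\item The cell $(-,+)$ has probability $(1+o(1))\mu_+$ in state $+$ and $(1+o(1))\mu'_-$ in state $-$.
\item When $y=y'$, a probe copies them. These cells add $O(\kappa^2)$ to her mistake probability in each state.
\end{itemize}

\emph{Case 1: some agent in some finite network has different mistake probabilities in the two states.} Take her as the helper, and let $P>P'$ be her probabilities of playing $+1$ in states $+$ and $-$. Then $P+P'\ne1$, and
\[
\Delta_+-\Delta_-=\int_{P'}^P\frac{P+P'-2v}{v(1-v)}\,dv.
\]
Pairing $v$ with $P+P'-v$ shows that this integral has the sign of $1-P-P'$. So $\Delta_+\neq\Delta_-$, and Lemma \ref{lem:tune} gives $\min\{\mu_+,\mu'_-\}=o(\kappa)$. The cell $(-,+)$ therefore adds $o(\kappa)$ to $\bar e$. Since $\lambda$ is generic,
\[
\bar e/\kappa\to r(\lambda),\qquad\liminf H_\sigma/\kappa\ge I_\sigma(\lambda).
\]

\emph{Case 2: every agent in every finite network has equal mistake probabilities in the two states.} Take an isolated helper. Now $\mu_+=\mu_-$ and $\mu'_+=\mu'_-$, so the cell $(-,+)$ has probability $(1+o(1))\kappa e^{-\theta\lambda/2}$ in state $\theta$. Hence
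\[
\bar e/\kappa\to r(\lambda)+r(-\lambda),\qquad H_\sigma/\kappa\to I_\sigma(\lambda)+I_\sigma(-\lambda).
\]
The probe on $\{y,y'\}$ also has equal mistake probabilities in the two states. Dividing them by $\kappa$ and taking limits gives
\[
e^{\lambda/2}m_+(\lambda)+e^{-\lambda/2}m_+(-\lambda)=e^{-\lambda/2}m_-(\lambda)+e^{\lambda/2}m_-(-\lambda).
\]
By \eqref{eq:r}, $r$ is locally Lipschitz, and $r'(\lambda)=\frac14[e^{\lambda/2}m_+(\lambda)-e^{-\lambda/2}m_-(\lambda)]$ at generic points. The display says that $r'(\lambda)+r'(-\lambda)=0$. This holds for every generic $\lambda$, so $r$ is even.

Since $e^{\sigma\lambda/2}m_\sigma(\lambda)=r(\lambda)+2\sigma r'(\lambda)$, we get $m_\sigma(-\lambda)=m_{-\sigma}(\lambda)$, and hence $I_\sigma(-\lambda)=I_{-\sigma}(\lambda)$. Therefore
\[
\bar e/(2\kappa)\to r(\lambda),\qquad H_\sigma/(2\kappa)\to\tfrac12[I_+(\lambda)+I_-(\lambda)].
\]

To finish, use Lemma \ref{lem:LP} to take a feasible solution of \eqref{LP} with at most two points, both constraints strict, and cost below $c^*+\eps$. Build a pair of designs for each point. Divide its weight by $\kappa$ in Case 1 and by $2\kappa$ in Case 2, and take $N$ large.
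\end{proof}

\subsection{The network}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eps\in(0,1/10)$, and take designs and weights from Lemma \ref{lem:calib}. Put
\[
w=\sum_jw_j,\qquad\zeta=\frac{\eps}{8\Lambda w},\qquad C_0=8w+\frac2{\log(1/\rho)}.
\]
We will choose constants $J$, $X$ and $M$, in this order, and then let a scale $T$ grow. The symbol $O(1)$ denotes a quantity that is bounded in $T$.

\emph{Step 1: the core and the probes.} The core contains a standard expert $D$ of strength $X$, called the referee, and $2J$ isolated agents. For each design it also contains $M$ panels, each with $M$ units attached. All experts and the $2J$ isolated agents are independent. The $M^2$ reporters of a design are then i.i.d.\ given the state. The auditors attached to a panel are i.i.d.\ given its cell and the state.

A \emph{couple of type $j$} consists of one reporter from each design of pair $j$, so there are $M^4$ such couples. After the core, place $\lceil w_jT/M^4\rceil$ probes on each of them. The core and the probes comprise $wT+O(1)$ agents. In expectation they make at most $(c^*+\eps)T+O(1)$ mistakes.

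\emph{Step 2: regular histories.} Consider a history of these agents, and let $\sigma$ be the referee's action. The \emph{evidence} of a probe is the log-likelihood ratio of her action given her cell, measured in favor of $\sigma$. Call the history \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] In each design, the fraction of agents who play $-\sigma$ is less than $\eps$ among the $\alpha$'s, among the $\beta$'s, among the $z$'s, and among the reporters.
\item[(R2)] In each design, fewer than $\eps M$ panels both say $\sigma$ and have at most $(1-\eps)\mu_\sigma M$ auditors who play $-\sigma$.
\item[(R3)] For each $j$ and each cell $c$ with $K_\sigma(L(c))>0$, fewer than $\zeta M^4$ couples of type $j$ both show $c$ and have probes whose average evidence is at most $(1-\eps)K_\sigma(L(c))$.
\end{itemize}

At a regular history, (R1), (R2) and Lemma \ref{lem:unit} show that at least a fraction $(1-4\eps)(1-\eps)\mu_\sigma$ of the reporters of each design play $-\sigma$. At least a fraction $1-\eps$ play $\sigma$. For a disagreement cell $c$, the probability $\mP_\sigma[c]$ is at most the value $\mu_\sigma$ of the reporter who plays $-\sigma$ in $c$. So at least a fraction $(1-6\eps)\mP_\sigma[c]$ of the couples show $c$.

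If $K_\sigma(L(c))=0$, probes who see $c$ have zero evidence. By (R3), all but a fraction $4\zeta$ of the couples of each type therefore have average evidence at least $(1-\eps)K_\sigma(L(c))\ge0$, where $c$ is their cell. The others fall short of this by at most $2\Lambda$. The total evidence is thus at least
\[
T\sum_jw_j\big[(1-7\eps)H_{j,\sigma}-8\zeta\Lambda\big]-O(1)\ \ge\ (1-8\eps)T-O(1).
\]
The log-likelihood ratio of the history in favor of $\sigma$ is this total plus that of the core, which is $O(1)$. Summing over regular histories gives
\begin{equation}\label{eq:reg}
\mP[\text{the history is regular and }D\ne\omega]\le e^{-(1-8\eps)T+O(1)}.
\end{equation}

\emph{Step 3: covering the irregular histories.} We apply Lemma \ref{lem:cover} for each $\sigma$.

For (R1), take $C=\varnothing$, adverse action $-\sigma$, and $q=\eps$.

For (R2) and a single panel, let $C$ be the panel and $c=(\sigma,\sigma,\sigma)$, and let the $Y_i$ be its auditors. The adverse action is $\sigma$, and $q=1-(1-\eps)\mu_\sigma$. The condition $p<q<p'$ is \eqref{eq:between}. Add the covers for the $M$ panels and divide by $\eps M$. The result covers the failure of (R2).

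For (R3) and a single couple, let $C$ be the couple and let the $Y_i$ be its probes. The adverse action is $-\sigma$. Average evidence is a decreasing affine function of the adverse frequency. It equals $K_\sigma(L(c))$ at frequency $p$ and is negative at frequency $p'$. So it equals $(1-\eps)K_\sigma(L(c))$ at some $q\in(p,p')$. Add the covers for the $M^4$ couples and divide by $\zeta M^4$. The result covers the failure of (R3).

Only finitely many parameter values $(p,q,p',L_0)$ occur, and they do not depend on $J$, $X$, $M$ or $T$. Choose $J$ large enough for all of them. The sum of the covers then has a price bounded by a function of $X$ alone, which tends to zero. Choose $X$ so that this bound is at most $\eps^2/(3C_0)$, and then choose $M$ at least as large as every $M_0(X)$. For all large $T$, we obtain a cover $(b_B)$ of the irregular histories with price at most $\eps^2/(3C_0)$ and mass $O(1)$.

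\emph{Step 4: the reserves.} On each set $B$, place an independent Poisson number of new probes, with mean $C_0Tb_B$. We call them reserves. At a given irregular history, the number of reserves who see open cells is Poisson with mean at least $C_0T$. It is below $C_0T/2$ with probability at most $e^{-C_0T/8}\le e^{-wT}$. There are at most $2^{wT+O(1)}$ histories, so with probability tending to one this happens at none of them.

By Markov's inequality, with probability at least $1/3$ the number of reserves and the sum of their mistake probabilities are both at most three times their means. Hence, for large $T$, there is a deterministic placement of $O(T)$ reserves with two properties. They make at most $\eps^2T$ mistakes in expectation, and at least $C_0T/2$ of them see open cells at every irregular history.

An agent who observes the core, the probes and the reserves can follow $D$ at regular histories and use the guess of Lemma \ref{lem:open}(a) at the others. We have $\rho^{C_0T/2}\le e^{-T}$. Together with \eqref{eq:reg}, this shows that her mistake probability is at most
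\begin{equation}\label{eq:follow}
e^{-(1-8\eps)T+O(1)}.
\end{equation}

\emph{Step 5: all horizons.} Let $T_k=(1+\eps)^kT_0$ with $T_0$ large. The network starts with the core and proceeds in stages $k=0,1,\dots$. Stage $k$ raises the number of probes on each couple to the level required for $T_k$. It then adds fresh reserves for $T_k$, and finally $\lceil e^{(1-9\eps)T_k}\rceil$ agents who observe all their predecessors. By \eqref{eq:follow}, these last agents make $O(e^{-\eps T_k})$ mistakes in expectation, which is summable in $k$.

If agent $n$ belongs to stage $k\ge1$, then $\log n\ge(1-9\eps)T_{k-1}$, and
\[
W_n\le(c^*+\eps)T_k+\eps^2\sum_{h\le k}T_h+O(1)\le(c^*+3\eps)T_k+O(1).
\]
Thus $\limsup_nW_n/\log n\le(c^*+3\eps)(1+\eps)/(1-9\eps)$. Since $\eps$ is arbitrary, the first claim follows. The second follows from the first and Proposition \ref{prop:lower}.
\end{proof}

\section{Proofs of Propositions \ref{prop:formulas} and \ref{prop:pigs} and Corollary \ref{cor:disc}}

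\begin{proof}[Proof of Proposition \ref{prop:formulas}]
(i) For $\lambda\in(-\overline\ell,-\underline\ell)$ the agent follows her signal, so $m_\sigma$ and $K_\sigma$ take their values at $0$. At all other generic points $K_\sigma=0$. Feasibility therefore requires $\sum_jw_je^{\sigma\lambda_j/2}\ge1/K_\sigma(0)$, where the sum is over the points in this interval. This gives the lower bound.

The single point $\lambda=\log(K_-(0)/K_+(0))$ with weight $(K_+(0)K_-(0))^{-1/2}$ attains the bound, provided it lies in the interval. To see that it does, write
\[
K_+(0)=\mE_-\int_1^{e^\ell}\frac{e^\ell-v}{v}\,dv,\qquad
K_-(0)=\mE_-\int_1^{e^\ell}\frac{e^\ell-v}{v^2}\,dv.
\]
The ratio of the integrands is $v$, so $e^{\underline\ell}<K_+(0)/K_-(0)<e^{\overline\ell}$.

(ii) The ratio in the statement is $2r(\lambda)/(I_+(\lambda)+I_-(\lambda))$. Adding the two constraints shows that $c^*$ is at least its infimum. By symmetry, $r$ is even and $I_+(-\lambda)=I_-(\lambda)$. So placing weight $1/(I_+(\lambda)+I_-(\lambda))$ on each of $\lambda$ and $-\lambda$ is feasible and attains the ratio.
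\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pigs}]
Each of the $k$ isolated agents errs with probability $r(0)$. Each later agent does at least as well as a probe on them. If $\omega S_k<-\Lambda$, then by induction every later agent ignores her signal and errs. Lemma \ref{lem:expert} therefore gives
\[
W_n=k\,r(0)+(n-k)\,\Theta(k^{-1/2}e^{-k\chi}).
\]
The minimum over $k$ is $(r(0)/\chi+o(1))\log n$. Since $p^\circ$ lies strictly between $p_-$ and $p_+$, we have $\chi<\min_\sigma K_\sigma(0)$. By \eqref{eq:hom}, $c^*\le r(0)/\min_\sigma K_\sigma(0)<r(0)/\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
The discounted loss equals $(1-\delta)\sum_n\delta^{n-1}W_n$, and $(1-\delta)\sum_n\delta^{n-1}\log n\sim\log\frac1{1-\delta}$. Apply Proposition \ref{prop:lower} and Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Acemoglu et~al.(2011)]{ADLO}
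Acemoglu, D., M.~A. Dahleh, I.~Lobel, and A.~Ozdaglar (2011). Bayesian learning in social networks. \emph{Review of Economic Studies} 78.

\bibitem[Arieli et~al.(2023)]{AGS}
Arieli, I., R.~Gradwohl, and R.~Smorodinsky (2023). Herd design. \emph{American Economic Review: Insights} 5.

\bibitem[Banerjee(1992)]{Banerjee}
Banerjee, A.~V. (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics} 107.

\bibitem[Bikhchandani et~al.(1992)]{BHW}
Bikhchandani, S., D.~Hirshleifer, and I.~Welch (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy} 100.

\bibitem[Brandl et~al.(2026)]{BHJ}
Brandl, F., W.~Huang, and A.~Jain (2026). On the inefficiency of social learning. arXiv:2602.08812.

\bibitem[Cheng et~al.(2018)]{CHT}
Cheng, Y., W.~Hann-Caruthers, and O.~Tamuz (2018). A deterministic protocol for sequential asymptotic learning. arXiv:1802.06871.

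\bibitem[Comment(2026)]{Comment}
Comment on ``Bayesian learning in social networks'': Social learning with bounded beliefs (2026). arXiv:2612.33492.

\bibitem[Graves and Lai(1997)]{GL}
Graves, T.~L., and T.~L. Lai (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. \emph{SIAM Journal on Control and Optimization} 35.

\bibitem[H\k{a}z{\l}a et~al.(2021)]{HJMR}
H\k{a}z{\l}a, J., A.~Jadbabaie, E.~Mossel, and M.~A. Rahimian (2021). Bayesian decision making in groups is hard. \emph{Operations Research} 69.

\bibitem[Lai and Robbins(1985)]{LR}
Lai, T.~L., and H.~Robbins (1985). Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics} 6.

\bibitem[Lalitha and Javidi(2016)]{LJ}
Lalitha, A., and T.~Javidi (2016). Reliability of sequential hypothesis testing can be achieved by an almost-fixed-length test. \emph{IEEE International Symposium on Information Theory}.

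\bibitem[Peres et~al.(2020)]{PRSS}
Peres, Y., M.~Z. R\'acz, A.~Sly, and I.~Stuhl (2020). How fragile are information cascades? \emph{Annals of Applied Probability} 30. arXiv:1711.04024.

\bibitem[Rosenberg and Vieille(2019)]{RV}
Rosenberg, D., and N.~Vieille (2019). On the efficiency of social learning. \emph{Econometrica} 87.

\bibitem[Sato and Shirakawa(2025)]{SatoShirakawa}
Sato, H., and R.~Shirakawa (2025). Allocating common-value goods. arXiv preprint.

\bibitem[Sgroi(2002)]{Sgroi}
Sgroi, D. (2002). Optimizing information in the herd: Guinea pigs, profits, and welfare. \emph{Games and Economic Behavior} 39.

\bibitem[Smith and S{\o}rensen(2000)]{SS}
Smith, L., and P.~S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68.

\bibitem[Smith et~al.(2021)]{SST}
Smith, L., P.~S{\o}rensen, and J.~Tian (2021). Informational herding, optimal experimentation, and contrarianism. \emph{Review of Economic Studies} 88.

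\bibitem[Sugano(2026)]{Sugano}
Sugano, T. (2026). Social learning on deterministic networks. arXiv:2612.21919.

\end{thebibliography}

\end{document}
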